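\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\gain}{\mathsf{gain}}
\newcommand{\RED}{\mathsf{RED}}
\newcommand{\eps}{\varepsilon}
\newcommand{\case}[1]{\medskip\noindent\textbf{\boldmath #1}}

\title{A Short Proof of the $5/4$-Approximation\\ for Two-Edge Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the 2-Edge-Connected Spanning Subgraph problem (2ECSS), one must keep as few edges of a graph as possible so that no single edge failure disconnects it. A deterministic polynomial-time $5/4$-approximation is known, with a proof by extensive case analysis [Bosch-Calvo, Garg, Grandoni, Hommelsheim, Jabal Ameli, Lindermayr'25]. We give a short proof of the same theorem. Like the original, it calls an algorithm for maximum triangle-free 2-matching. Beyond that it uses only textbook facts. We work directly with the paths and cycles of the 2-matching, and we replace most of the gluing analysis by one induction.
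\end{abstract}

\section{Introduction}

A network that is merely connected may fall apart when one link fails. Survivable network design asks how cheaply this can be prevented. Its simplest unweighted case is the 2-Edge-Connected Spanning Subgraph problem (2ECSS). The input is a graph that is 2-edge-connected (2EC), meaning that every cut has at least two edges. The output is a 2EC spanning subgraph with as few edges as possible.

The problem generalizes Hamiltonian cycle and is APX-hard \cite{F98}. The approximation ratio was lowered to $3/2$ by Khuller and Vishkin \cite{KV94}, to $17/12$ by Cheriyan, Seb\H{o}, and Szigeti \cite{CSS01}, and to $4/3$ in \cite{SV14,HVV19}. Garg, Grandoni, and Jabal Ameli \cite{GGJ23} reached $1.326$, and Kobayashi and Noguchi \cite{KN23} reached $1.3+\eps$ by introducing triangle-free 2-edge covers. Bosch-Calvo, Garg, Grandoni, Hommelsheim, Jabal Ameli, and Lindermayr then proved the following theorem, of which we give a new proof.

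\begin{theorem}[\cite{BGG25}]\label{thm:main}
2ECSS can be approximated within a factor $5/4$ in deterministic polynomial time.
\end{theorem}

The proof in \cite{BGG25} is the simplest one we know of. It preprocesses the graph, puts a 2-edge cover into a canonical form, covers its bridges, and glues its components. We shorten it in three ways.
\begin{itemize}\itemsep0pt
\item We never form a 2-edge cover. We start from disjoint paths and cycles, and a path attached to the growing solution can always pay for an ear. Canonical covers and trees of bridges are not needed.
\item We glue by inspecting one cycle adjacent to the growing solution. If an ear through it is too expensive, an induction (Lemma~\ref{lem:open}) supplies the missing amount. This replaces the 3-Matching Lemma, the block decomposition of the component graph, and the distinction between local and non-local cycles.
\item We let edges be bought twice until the very end, which removes special cases from the preprocessing.
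\end{itemize}
The only non-textbook result we use is Theorem~\ref{thm:tf}, on which \cite{BGG25} also relies.

\subsection{Related Work}

Ratio $5/4+\eps$ was obtained in \cite{GHL24}, one of two works merged into \cite{BGG25}. Hommelsheim, Lindermayr, and Liu \cite{HLL26} achieved $5/4-10^{-6}$ by a considerably longer argument in the same framework. Noguchi and Terao \cite{NT26} recently gave a PTAS for 2-matchings without cycles of length $3$ or $4$. They derive ratio $59/48+\eps$ from it and a manuscript of Jabal Ameli, which we have not seen. We do not improve any ratio. For directed graphs, Hajiaghayi and Yun \cite{HY26} also grow a solution by ears, starting from a matching.

Our outline and several ingredients come from earlier work. The lower bound is that of \cite{KN23}. Credits, contractible subgraphs, and the treatment of 2-vertex cuts follow \cite{HVV19,GGJ23}. The additive term $-2$ is used as in \cite{BGJ23,BGG25}. Guessing eight nodes and growing one large component are from \cite{BGG25}; see also \cite{GHL24}. Lemma~\ref{lem:short} and case (b) in Section~\ref{sec:glueproof} adapt the Hamiltonian Pairs Lemma of \cite{BGG25}, using the successor argument of Chv\'atal and Erd\H{o}s \cite{CE72}. The edge deletion in Lemma~\ref{lem:splice} is a variant of one in \cite{BGG25}. The exchange in Lemma~\ref{lem:tail} occurs in the bridge covering of \cite{GGJ23}, and Lemma~\ref{lem:strand} uses P\'osa rotations \cite{P76}.

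\section{Overview of our Approach}\label{sec:overview}

Let $G=(V,E)$ and $n=|V|$. We write $|H|$ for the number of edges of a subgraph $H$, and $G|W$ for $G$ with the node set $W$ contracted. We abbreviate 2-vertex-connected as 2VC.

From now on subgraphs may repeat edges, and $+$ and $-$ are multiset operations. A \emph{solution} of a connected graph $G$ is a multiset of edges with at least two elements in every cut. Its minimum size is $\opt=\opt(G)$, and $\opt\ge n$ if $n\ge2$. Loops and parallel edges of $G$ do not affect $\opt$, so instances can be assumed simple. We freely use two facts: contraction preserves 2-edge-connectivity, and if $H$ is 2EC and $S$ is a solution of $G|V(H)$, then $S+H$ is a solution of $G$. It is well known that repetitions are harmless (see, e.g., \cite{SV14}).

\begin{lemma}\label{lem:undouble}
If $G$ is 2EC, any solution $S$ can be turned in polynomial time into one without repeated edges and of size at most $|S|$.
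\end{lemma}
\begin{proof}
Delete one copy of a repeated edge $e$. If the result is not a solution, then $e$ is now a bridge, and its cut is the only deficient one. Add another edge of $G$ from this cut. The number of surplus copies has dropped, and we iterate.
\end{proof}

The first step is a reduction to well-connected graphs (Appendix~\ref{sec:reduction}). A node set $X$ \emph{separates} $A$ from $B$ if the three sets are disjoint and every path from $A$ to $B$ meets $X$.

\begin{definition}
A graph is \emph{structured} if it is simple and 2VC, has at least $15$ nodes, and satisfies the following.
\begin{enumerate}\itemsep0pt
\item[(S1)] If $X$ separates two sets that have at least two nodes each, then $|X|\ge3$.
\item[(S2)] If $C$ is a cycle with $|C|\le7$, and $I\subseteq V(C)$ is an independent set of the graph with $|C|\le\frac52|I|$, then some node of $I$ has a neighbor outside $C$.
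\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:reduction}
Suppose that on structured graphs a solution of size at most $\frac54\opt-2$ can be computed in deterministic polynomial time. Then so can a solution of size at most $\frac54\opt$ on all connected graphs.
\end{lemma}

Outside Appendix~\ref{sec:reduction}, $G$ is structured. A \emph{Hamiltonian pair} of a cycle $C$ consists of the two ends of a Hamiltonian path of $G[V(C)]$. Consecutive nodes of $C$ form such a pair.

\begin{lemma}\label{lem:short}
Let $C=x_1\dots x_k$ be a cycle with $k\le5$, and let $b\in V(C)\setminus\{x_1\}$. If $\{x_1,b\}$ is not a Hamiltonian pair, then $x_2$ or $x_k$ has a neighbor outside $C$.
\end{lemma}
\begin{proof}
We have $b\notin\{x_2,x_k\}$, so $k\ge4$ and by symmetry $b=x_3$. If $x_2x_k$ were an edge, $x_1x_2x_k\dots x_3$ would be a Hamiltonian path. Hence (S2) applies to $I=\{x_2,x_k\}$.
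\end{proof}

The second step computes a lower bound. A \emph{triangle-free 2-matching} is a set of edges, without repetitions, that has maximum degree at most $2$ and contains no triangle.

\begin{theorem}[Hartvigsen \cite{H24}; see also \cite{P23}]\label{thm:tf}
A triangle-free 2-matching of maximum size in a simple graph can be computed in deterministic polynomial time.
\end{theorem}

We store the 2-matching, and all later partial solutions, in the following form.

\begin{definition}
A \emph{configuration} is a family of subgraphs, called \emph{pieces}, whose node sets partition $V$. Each piece is labeled with one of four types, and a piece $P$ with $k$ nodes has the following cost.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
type & shape & cost\\\hline
\emph{blob} & 2EC, with $k\ge4$ & $|P|+2$\\
\emph{ring} & a cycle, with $k\ge4$ & $\frac54k$\\
\emph{strand} & a path, with $k\ge1$ & $\frac54k+\frac54$\\
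\emph{tail} & a path whose first node is adjacent to a blob & $\frac54k+\frac34$
\end{tabular}
\end{center}
All tails must be attached to the same blob, and there must be at least one blob or strand. The cost of the configuration is the total cost of its pieces.
\end{definition}

\begin{lemma}\label{lem:initial}
A configuration of cost at most $\frac54\opt$ can be computed in polynomial time.
\end{lemma}

The proof is in Appendix~\ref{sec:initial}. The third step merges the pieces. Let $\Phi$ be the number of nodes outside blobs plus the number of pieces that are not tails. To \emph{improve} a configuration is to compute, in polynomial time, one with smaller $\Phi$ and no larger cost. The next two lemmas are proved in Appendix~\ref{sec:paths}, and the third in Section~\ref{sec:gluing}.

\begin{lemma}[Tails]\label{lem:tail}
A configuration with a tail can be improved.
\end{lemma}

\begin{lemma}[Strands]\label{lem:strand}
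A configuration with a strand and no tail can be improved.
\end{lemma}

\begin{lemma}[Gluing]\label{lem:gluing}
A configuration with at least two pieces, all blobs or rings, can be improved.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On a structured graph, start from Lemma~\ref{lem:initial} and apply Lemmas~\ref{lem:tail}--\ref{lem:gluing} as long as possible. After at most $2n$ steps the configuration is a single blob $S$, and $|S|+2\le\frac54\opt$. Lemma~\ref{lem:reduction} now gives a solution of size at most $\frac54\opt$ for any 2EC input, and Lemma~\ref{lem:undouble} turns it into a 2EC spanning subgraph. Every 2EC spanning subgraph has at least $\opt$ edges, so the ratio is at most $5/4$.
\end{proof}

Our basic operation is adding an ear. Let $K$ be the node set of some of the pieces. Contract $K$ and any selection of blobs and rings outside $K$, and take a cycle through $K$ in the resulting multigraph. An edge taken twice counts as a cycle. This cycle, together with the edges of the selected pieces on it, is an \emph{ear} at $K$. We say that the ear takes these pieces \emph{whole}. An ear is 2EC once $K$ is contracted.

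Charge one edge of the cycle to each of its nodes other than $K$, and charge each piece taken whole for its own edges. Exactly one edge remains uncharged. The \emph{value} of a piece met by the ear is its cost, minus its charge, minus the cost of its subpaths that the ear misses, regarded as tails. Our ears meet pieces only as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
piece & value\\\hline
a blob, taken whole & $1$\\
a ring with $k$ nodes, taken whole & $k/4-1$\\
a ring with $k$ nodes, crossed by a Hamiltonian path of its nodes & $k/4$\\
a strand, met in a subpath with $s\ge1$ nodes & at least $s/4+5/4-2\cdot3/4$\\
a tail, met in its first $s$ nodes & $s/4$, plus $3/4$ if no node is left
\end{tabular}
\end{center}
All values are non-negative. The \emph{gain} of the ear is its total value minus $1$. If $K$ is a blob to which all tails are attached, then adding an ear of non-negative gain to $K$ improves the configuration; the missed subpaths become tails of the enlarged blob. In particular, one piece of value at least $1$ pays for the whole ear.

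Ears are assembled from links. Given a union $U$ of pieces that includes all tails, a \emph{link} is a path between two nodes of $U$ with no inner node in $U$. Since pieces are connected, the following hold.
\begin{enumerate}\itemsep0pt
\item[(L1)] A link can be shortcut so that it crosses each piece outside $U$ at most once, along edges of that piece. An ear can then follow the link, taking its blobs and rings whole.
\item[(L2)] If a link from $x$ and a link to $y\ne x$ meet a common piece outside $U$, then $x$ is linked to $y$.
\end{enumerate}

\section{Gluing}\label{sec:gluing}

In this section all pieces are blobs or rings. Let $\sigma(C)$ be the value of a piece $C$ taken whole. Thus rings of length $4,5,6,7$ have $\sigma=0,\frac14,\frac12,\frac34$, and all other pieces have $\sigma\ge1$. Whenever a set $K$ and a piece $C$ outside $K$ are under discussion, links refer to $U=K\cup V(C)$.

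Single ears do not always suffice, so we generalize them. Let $K$ be a non-empty union of pieces. An \emph{extension} of $K$ is a solution $F$ of $G[K\cup W]|K$, where $W$ is a non-empty union of pieces outside $K$. We say that $F$ \emph{covers} $W$, and we define $\gain(F)$ as the cost of the pieces in $W$ minus $|F|$. Ears are extensions, and the two notions of gain agree. An extension is \emph{open at} $u\in K$ if it contains a path from $u$ to another node of $K$ with all inner nodes in $W$.

\begin{lemma}[Splicing]\label{lem:splice}
Let $F$ be an ear at $K$ that covers $W$ and takes a ring $C$ whole, entering and leaving it at distinct nodes $a,b$. Let $Q$ be an $a,b$-arc of $C$ with at most two inner nodes. Let $y$ be an inner node of $Q$ that has a neighbor outside $C$ but no link to $K$.
\begin{enumerate}\itemsep0pt
\item[(i)] The node $y$ has a neighbor outside $K\cup W$.
\item[(ii)] If $F'$ is an extension of $K\cup W$ that is open at $y$, then for some edge $e$ of $Q$ the multiset $F+F'-e$ is an extension of $K$, of gain $\gain(F)+\gain(F')+1$. It is open at every node at which $F$ is open.
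\end{enumerate}
\end{lemma}
\begin{proof}
The ear joins every node of $W\setminus V(C)$ to $K$ while avoiding $C$. As $y$ has no link to $K$, it has no neighbor in $K\cup(W\setminus V(C))$, which proves (i).

For (ii), let $F_0$ be $F$ without the edges and inner nodes of $Q$. It still crosses $C$ along the other arc. So $F_0$ is 2EC once $K$ is contracted, and it contains a path witnessing any openness of $F$. Contract $K\cup V(F_0)$ to one node. Then $Q$ becomes a cycle of length $2$ or $3$ that contains all that remains of $K\cup W$. Since $F'$ is open at $y$, it contains a path $R$, with no inner node in $K\cup W$, from $y$ to another node $z$ of this cycle. The cycle is so short that it has an edge $e$ between $y$ and $z$, and $Q-e+R$ is again a cycle. Contracting this cycle as well leaves a contraction of $F'$ in which $K\cup W$ is one node, and this is 2EC. Hence $F+F'-e$ is an extension of $K$. Its gain is as stated by definition.
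\end{proof}

The next lemma is the heart of the proof. It lets us prescribe where an extension starts, at a loss of only $1/2$. Since splicing saves a whole edge, this loss is more than repaid.

\begin{lemma}[Open Extension]\label{lem:open}
Let $K$ be a union of pieces, and let $u\in K$ have a neighbor outside $K$. One can compute in polynomial time an extension of $K$ that is open at $u$ and has gain at least $-1/2$.
\end{lemma}
\begin{proof}
We use induction on $|V\setminus K|$. Let $x_1\notin K$ be a neighbor of $u$, and let $C$ be its piece. Let $X$ be the set of nodes of $C$ linked to $K\setminus\{u\}$. Then $X\cup\{u\}$ separates $V(C)\setminus X$ from $K\setminus\{u\}$. Both $C$ and $K$ have at least four nodes, so (S1) gives $|X|\ge2$.

For $b\in X$, let $F_b$ be the ear formed by the edge $ux_1$, the piece $C$ taken whole, and a link from $b$ to $K\setminus\{u\}$. It is open at $u$ and has gain at least $\sigma(C)-1$. We are done if $\sigma(C)\ge1/2$, so let $C=x_1\dots x_k$ be a ring with $k\le5$. If some $b\in X$ forms a Hamiltonian pair with $x_1$, then crossing $C$ by the Hamiltonian path gives $F_b$ a non-negative gain, and we are done again.

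Otherwise $X\subseteq\{x_1,x_3,x_{k-1}\}$. Fix $b\in X\setminus\{x_1\}$. By Lemma~\ref{lem:short}, some $y\in\{x_2,x_k\}$ has a neighbor outside $C$. Note that $y\notin X$.

\case{(a) $y$ is linked to $K$.} This link ends at $u$. The two neighbors of $y$ on $C$ lie in $\{x_1,x_3,x_{k-1}\}$, and $|X|\ge2$, so one of them, say $x$, is in $X$. Go from $u$ to $y$ along the link, then along the Hamiltonian path $C-xy$ to $x$, and then along a link to $K\setminus\{u\}$. By (L2) the two links meet no common piece outside $K\cup V(C)$, as $y\notin X$. So this is an ear, open at $u$ and of non-negative gain.

\case{(b) $y$ is not linked to $K$.} Both $x_1,b$-arcs of $C$ have at most two inner nodes, so Lemma~\ref{lem:splice} applies to $F_b$ and $y$. Let $F_b$ cover $W$. By part (i) and induction, $K\cup W$ has an extension that is open at $y$ and has gain at least $-1/2$. Part (ii) yields an extension of $K$ that is open at $u$ and has gain at least $-1-\frac12+1=-\frac12$.

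\medskip\noindent There is at most one recursive call, so the running time is polynomial.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:gluing}}\label{sec:glueproof}

The configuration has no strand, so it has a blob; let $K$ be its node set. It suffices to find an extension of $K$ of non-negative gain, since adding it to the blob improves the configuration.

Among the pieces adjacent to $K$, choose $C$ with minimum $\sigma(C)$. Let $X$ be the set of nodes of $C$ linked to $K$. It separates $V(C)\setminus X$ from $K$, so $|X|\ge3$ by (S1). For $a\in V(C)$ adjacent to $K$ and $b\in X$, let $F_{ab}$ be the ear formed by an edge from $K$ to $a$, the piece $C$ taken whole, and a link from $b$ to $K$.

We are done if $\sigma(C)\ge1$, so let $C$ be a ring of length $k\le7$. We are also done if some such $a$ and $b$ form a Hamiltonian pair, so assume that none do. We look for an ear $F_{ab}$ of gain at least $-1/2$ and a node $y$ to which Lemma~\ref{lem:splice} applies.

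\case{(a) Some $b\in X$ is not adjacent to $K$.} Write $C=x_1\dots x_k$, where $a=x_1$ is adjacent to $K$. The last piece on $F_{ab}$ differs from $C$ and is adjacent to $K$. By the choice of $C$, we get $\gain(F_{ab})\ge2\sigma(C)-1$, which finishes the proof if $k\ge6$. Otherwise $x_2,x_k\notin X$ and $|X|\ge3$ force $k=5$, so $\gain(F_{ab})\ge-1/2$. Both $a,b$-arcs have at most two inner nodes. By Lemma~\ref{lem:short}, some $y\in\{x_2,x_5\}$ has a neighbor outside $C$.

\case{(b) Every node of $X$ is adjacent to $K$.} Then $X$ contains no Hamiltonian pair, and in particular no two consecutive nodes. Hence $k\in\{6,7\}$ and $|X|=3$, and $X$ cuts $C$ into three arcs with one or two inner nodes each. Orient $C$, and let $a^+$ denote the successor of $a$. For distinct $a,b\in X$ there is no edge $a^+b^+$. Otherwise, going backward from $a$ to $b^+$, across to $a^+$, and forward to $b$ would give a Hamiltonian path. So the three successors are independent, and by (S2) one of them, $y=a^+$, has a neighbor outside $C$. Let $b$ be the next node of $X$ after $a$. Then $\gain(F_{ab})\ge\sigma(C)-1\ge-1/2$.

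\medskip\noindent In both cases $y\notin X$, so Lemma~\ref{lem:splice} applies. Let $F_{ab}$ cover $W$. By part (i) and Lemma~\ref{lem:open}, $K\cup W$ has an extension that is open at $y$ and has gain at least $-1/2$. Part (ii) yields an extension of $K$ of gain at least $-\frac12-\frac12+1=0$. \qed

\appendix
\section*{Appendix}

\section{A Reduction to Structured Graphs}\label{sec:reduction}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Let $f(x)=x+\frac14\max\{0,x-8\}$, so that $f(x)=\frac54x-2$ for $x\ge8$. For $x,y\ge0$ we have $f(x)\le\frac54x$ and $f(x)+y\le f(x)+f(y)\le f(x+y)$. We describe a recursive algorithm $\RED$ and show by induction on $n$ that it returns a solution of size at most $f(\opt)$.

The algorithm first discards loops and surplus parallel edges. If $n<15$, it finds an optimal solution by enumeration. If $G$ is structured, it calls the assumed algorithm. Otherwise it uses the first of the cases (a)--(c) below that applies.

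Two of the cases use the following step. Call a 2EC subgraph $H$ with $2$ to $8$ nodes \emph{contractible} if every solution has at least $\frac45|H|$ edges within $V(H)$. Given such an $H$, return $H+\RED(G|V(H))$. The contracted graph has at least $8$ nodes, so its optimum lies between $8$ and $\opt-\frac45|H|$. The output therefore has size at most $|H|+\frac54(\opt-\frac45|H|)-2=f(\opt)$.

\case{(a) $G$ has a cut node.} Split $G$ at this node into two smaller connected graphs and recurse on both. The solutions of $G$ are exactly the sums of solutions of the two parts, and $f$ is superadditive.

\case{(b) $C$ and $I$ violate (S2).} Every solution has at least $2|I|\ge\frac45|C|$ edges incident to $I$, and they all lie within $V(C)$. So $C$ is contractible.

\case{(c) (S1) is violated.} As $G$ is 2VC, there are nodes $u,v$ and a partition $(V_1,V_2)$ of the other nodes with $2\le|V_1|\le|V_2|$ and no edge between $V_1$ and $V_2$. Let $G_1$ consist of the edges with an end in $V_1$, and let $G_2=G-V_1$. Both graphs are connected and contain $u$ and $v$.

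Call a multiset $F$ of edges of $G_i$ \emph{valid} if it is a solution of $G_i|\{u,v\}$. Let $\lambda(F)$ be the least number of its edges in a cut of $G_i$ that separates $u$ from $v$. Treating the cuts that do and do not separate $u$ from $v$ in turn, we see that for $F_i$ in $G_i$,
\begin{equation}\label{eq:sides}
F_1+F_2\text{ is a solution}\iff F_1,F_2\text{ are valid and }\lambda(F_1)+\lambda(F_2)\ge2 .
\end{equation}
A valid $F$ with $\lambda(F)=0$ has exactly two components, so one more edge of $G_i$ makes $\lambda(F)\ge1$.

\case{(c.1) $|V_1|\ge7$.} Recurse on both graphs $G_i|\{u,v\}$, and add at most one edge to each result to get $\lambda\ge1$. By \eqref{eq:sides} the sum is a solution, and the two optima add up to at most $\opt$. Each of them is at least $8$, so the output has size at most $\frac54\opt-4+2=f(\opt)$.

\medskip\noindent Now let $|V_1|\le6$. For $j=0,1,2$, find by enumeration a smallest valid multiset $H_j$ in $G_1$ with $\lambda(H_j)\ge j$, and put $c_j=|H_j|$. Then $3\le c_0\le c_1\le c_2$ and $c_1\le c_0+1$.

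\case{(c.2) $c_2=c_1$.} The subgraph $H_2$ is 2EC, and every solution has at least $c_0$ edges in $G_1$. So $H_2$ is contractible provided that $c_1\le\frac54c_0$. This is clear if $c_0\ge4$. If $c_0=3$, then $V_1$ consists of two adjacent nodes. As $G$ is 2VC, they can be named $x,y$ so that $uxyv$ is a path, and hence $c_1=3$.

\case{(c.3) $c_2>c_1$.} Call a solution \emph{normal} if it is $H_0+F_2$ with $\lambda(F_2)\ge2$, or $H_1+F_2$ with $\lambda(F_2)=1$. Any solution $F_1+F_2$ can be made normal without growing. If $\lambda(F_2)\ge1$, this is immediate from \eqref{eq:sides}. If $\lambda(F_2)=0$, then $|F_1|\ge c_2>c_1$, so we can replace $F_1$ by $H_1$ and spend a saved edge on making $\lambda(F_2)\ge1$.

Obtain $G'$ from $G$ by replacing $G_1$ with a new $u,v$-path of length $2-(c_1-c_0)$. For this path the corresponding numbers $(c_0',c_1',c_2')$ are $(2,2,4)$ or $(0,1,2)$. Thus $c_2'>c_1'$, and solutions of $G'$ can be made normal too. Moreover $t:=c_0-c_0'=c_1-c_1'\ge0$. Keeping $F_2$ fixed matches the normal solutions of $G'$ with those of $G$, and increases the size by exactly $t$. Hence $\opt=\opt(G')+t$, and $\RED(G')$ yields a solution of $G$ of size at most $f(\opt-t)+t\le f(\opt)$.

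\medskip\noindent Violations of (S1) and (S2) are witnessed by a bounded number of nodes, so each call takes polynomial time. A call recurses on at most two graphs, whose orders satisfy $2\le n_i<n$ and $\sum_i(n_i-1)\le n-1$. So there are $O(n)$ calls.
\end{proof}

\section{Computation of an Initial Configuration}\label{sec:initial}

\begin{proof}[Proof of Lemma~\ref{lem:initial}]
For each path $R$ on $8$ nodes, consider $G$ without the edges outside $R$ that are incident to an inner node of $R$. Use Theorem~\ref{thm:tf} to test whether this graph has a triangle-free 2-matching with $n$ edges. Such a 2-matching consists of cycles spanning $V$, one of which contains $R$. Make that cycle a blob and the others rings. Since $k+2\le\frac54k$ for $k\ge8$, the cost is at most $\frac54n\le\frac54\opt$.

If every test fails, then $G$ has no Hamiltonian cycle, so $q:=\opt-n\ge1$. An optimal solution, being 2EC, has an ear decomposition: it arises from a cycle by successively attaching paths or cycles, each with one more edge than new nodes. There are thus $q$ attachments, and by optimality each brings a new node. Their new nodes form $q$ disjoint paths. The first of these has an end adjacent to the initial cycle, so it can be prolonged through all nodes of that cycle. We obtain $q$ disjoint paths spanning $V$, which form a triangle-free 2-matching with $n-q$ edges.

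Compute a maximum triangle-free 2-matching $M$ of $G$, and delete one edge if $|M|=n$. Then $(V,M)$ has $p=n-|M|$ path components, counting isolated nodes, and $1\le p\le q$. Make them strands, and make the cycles rings. The cost is $\frac54(n+p)\le\frac54\opt$.
\end{proof}

\section{Absorbing Tails and Strands}\label{sec:paths}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $T=v_1\dots v_k$ be a tail attached to the blob $K$, and let $m=\min\{k,4\}$. It suffices to find an ear at $K$ that meets $T$ in exactly $v_1,\dots,v_\ell$ for some $\ell\ge m$. Indeed, then $\ell\ge4$ or $\ell=k$, and in both cases $T$ has value at least $1$.

Let $Y$ be the set of nodes in $K$ or in tails other than $T$. Links refer to $U=Y\cup V(T)$. An ear that reaches $Y$ can be closed at once, by walking back to $K$ along a tail if necessary. Let $X$ be the set of nodes of $T$ linked to $Y$, and note that $v_1\in X$. If $v_\ell\in X$ for some $\ell\ge m$, we go from $K$ along $v_1\dots v_\ell$ and then along a link to $Y$. (For $k=1$ this may use one edge twice.)

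Otherwise $X\subseteq\{v_1,\dots,v_{m-1}\}$. Equality holds, for otherwise $|X|\le m-2\le2$, while $X$ separates $Y$ from the at least two nodes of $V(T)\setminus X$, contrary to (S1). Since $G-v_{m-1}$ is connected, there is a link from some $v_\ell$ with $\ell\ge m$ to $Y\cup\{v_1,\dots,v_{m-2}\}$. As $v_\ell\notin X$, it ends at some $v_i$ with $i\le m-2$, and so $v_{i+1}\in X$. Go from $K$ along $v_1\dots v_i$, along this link to $v_\ell$, back along $T$ to $v_{i+1}$, and along a link to $Y$. By (L2) the two links meet no common piece outside $U$, as $v_\ell\notin X$. So this is the required ear.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:strand}]
We first reorder each strand $P=v_1\dots v_k$ so that $v_1$ has a neighbor $w_P$ that lies outside $P$ or is some $v_j$ with $j\ge6$. Suppose that it has none, and let $v_j$ be the last neighbor of $v_1$ on $P$. Then $3\le j\le5$, and $C=v_1\dots v_j$ is a cycle. As $G$ is 2VC, some node $b\ne v_j$ of $C$ has a neighbor outside $C$. By Lemma~\ref{lem:short} with $x_1=v_j$, the node $v_j$ forms a Hamiltonian pair with a node that has a neighbor outside $C$: either $b$, or a node next to $v_j$ on $C$. Substitute this Hamiltonian path for $v_1\dots v_j$. The new first node has a neighbor outside $\{v_1,\dots,v_j\}$, so at most three such rounds are needed.

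\case{(a) Some $w_P$ lies in a blob.} Relabel $P$ as a tail. The cost drops by $1/2$.

\case{(b) Some $w_P$ lies in a ring or is an end of another strand.} Join $P$ and that piece into one strand, opening the ring at $w_P$ in the first case. The cost does not grow.

\case{(c) Otherwise.} Every $w_P$ lies on a strand. So there are distinct strands $P_1,\dots,P_t$, with $t\ge1$, such that $w_{P_i}$ lies on $P_{i+1}$ for all $i$ modulo $t$. The initial segments of the $P_{i+1}$ up to $w_{P_i}$, together with the edges from the first node of $P_i$ to $w_{P_i}$, form a cycle. Its length $s$ is at least $6$ if $t=1$. If $t\ge2$, then $s\ge2t$, because (b) does not apply. Make this cycle a blob, and make the remaining parts of $P_1,\dots,P_t$ its tails. The cost drops by at least
\[
\frac s4+t\Bigl(\frac54-\frac34\Bigr)-2=\frac s4+\frac t2-2\ge0 .
\]

In each case $\Phi$ decreases, all tails are attached to one blob, and a blob or strand remains.
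\end{proof}

\end{document}
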